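# The Thiem–Venkateswaran restriction rules by splitting one orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiem and Venkateswaran determined how supercharacters restrict along a chain of groups interpolating between the unitriangular groups $U_n(\mathbb F_q)$ and $U_{n-1}(\mathbb F_q)$, and deduced a Pieri-like rule from $U_n$ to $U_{n-1}$. We prove both rules directly from the definition of a supercharacter. Along this chain, restricting a supercharacter amounts to splitting an orbit of row operations, and the pieces are indexed by a vector space of dimension at most one. The proof needs no superclasses, character tables or tensor product rules.

## 1. Introduction

### 1.1 Definitions

Fix $n\ge2$, a finite field $\mathbb F=\mathbb F_q$, and a nontrivial character $\theta:(\mathbb F,+)\to\mathbb C^\times$. Let $N$ be the algebra of strictly upper triangular $n\times n$ matrices over $\mathbb F$, with matrix units $e_{ij}$. For $1\le m\le n$ put
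$$N_m=\{x\in N: x_{1j}=0\text{ for } j\le m\},\qquad G_m=1+N_m .$$
Thus $U_n=G_1\supset G_2\supset\dots\supset G_n\cong U_{n-1}$. In [TV], $G_m$ is called $U_{(m)}$, and $U_{(0)}$ is a second name for $U_{(1)}$.

We identify $\lambda\in N^*$ with the strictly upper triangular matrix whose entries are $\lambda_{ij}=\lambda(e_{ij})$. The group $G_m$ acts on both sides of $N^*$, and of $N_m^*$, by $(g\lambda h)(x)=\lambda(g^{-1}xh^{-1})$. On $N^*$, for $j<l$,
$$(g^{-1}\lambda)_{jl}=\lambda_{jl}+\sum_{i<j}g_{ij}\lambda_{il}. \tag{1}$$
So the left action adds multiples of rows to lower rows. Similarly, the right action adds multiples of columns to columns further left. Entries on or below the diagonal are discarded.

Let $\lambda\in N^*$ and let $\bar\lambda$ be its restriction to $N_m$. The corresponding *supercharacter* of $G_m$ is
$$\chi_m^\lambda(1+x)=\frac{|G_m\bar\lambda|}{|G_m\bar\lambda G_m|}\sum_{\nu\in G_m\bar\lambda G_m}\theta(-\nu(x)),\qquad x\in N_m. \tag{2}$$
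This is the definition of Diaconis and Isaacs [DI], which extends work of André [An] and Yan [Ya], with the sign convention of [TV]. It shows at once that

> **(C)** $\chi^\lambda_m$ is unchanged if we alter $\lambda_{1j}$ for $j\le m$, or add a multiple of a column of $\lambda$ to a column further left.

A *rook matrix* is an element of $N^*$ with at most one nonzero entry in each row and column. Equivalently, it is an $\mathbb F_q$-labelled set partition.

Following [TV], let $\mathcal Z_m$ be the set of $\lambda\in N^*$ whose nonzero entries consist of:

* a possibly empty *path*, occupying the successive positions
$$(i_1,k_1),\ (i_2,k_1),\ (i_2,k_2),\ (i_3,k_2),\ \dots,$$
where $1=i_1<i_2<\cdots$ are at most $m$, and $k_1>k_2>\cdots$ exceed $m$;
* *isolated* entries outside row 1, each alone in its row and column.

Call $\lambda$ *even* or *odd* according to the number of entries in its path. Let $k(\lambda)$ be the leftmost column of the path, or $0$ if the path is empty. Note that $\mathcal Z_1$ is the set of all rook matrices, and $\mathcal Z_n$ is the set of rook matrices with zero first row.

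### 1.2 The two rules

**Theorem A** ([TV, Theorem 5.1]). *Let $2\le m\le n$, $\lambda\in\mathcal Z_{m-1}$ and $k=k(\lambda)$. If $k=m$, obtain $\lambda^\downarrow$ from $\lambda$ by erasing the top nonzero entry of column $m$. Otherwise put $\lambda^\downarrow=\lambda$. Then*
$$\operatorname{Res}^{G_{m-1}}_{G_m}\chi_{m-1}^\lambda=
\begin{cases}
\chi_m^{\lambda^\downarrow}&\text{if $k=m$ or $\lambda$ is even,}\\[2pt]
q\,\chi_m^{\lambda}&\text{if $k>m$, $\lambda$ is odd, and $\lambda_{mj}\ne0$ for some $j>k$,}\\[2pt]
\sum_{t\in\mathbb F}\chi_m^{\lambda+te_{mk}}&\text{if $k>m$, $\lambda$ is odd, and $\lambda_{mj}=0$ for all $j>k$.}
\end{cases}$$
*All the matrices on the right lie in $\mathcal Z_m$.*

Our "even" and "odd" are $\mathrm{wt}(\lambda)=0$ and $\mathrm{wt}(\lambda)=1$ in [TV], with one necessary correction. The definition of $\mathrm{wt}$ in the arXiv version, read literally, gives a one-entry path weight $0$. It must have weight $1$, which is also what their Corollary 5.1 requires. For example, if $n=3$ and $\lambda=e_{13}$, then $\chi_1^\lambda$ has degree $q$ while $\chi_2^\lambda$ has degree $1$.

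For the second rule, let $2\le i\le k\le n$, and let $\mu$ be a rook matrix whose first row and $k$th column are zero. Define a function $R_i(\mu,k)$ on $G_n$ by $R_k(\mu,k)=\chi_n^\mu$ and, for $i<k$,
$$R_i(\mu,k)=
\begin{cases}
q\,R_{i+1}(\mu,k)&\text{if $\mu_{ij}\ne0$ with $j>k$,}\\[2pt]
R_{i+1}(\mu,k)+\sum_{t\ne0}R_{i+1}(\mu-\mu_{ij}e_{ij}+te_{ik},\,j)&\text{if $\mu_{ij}\neq0$ with $j<k$,}\\[2pt]
R_{i+1}(\mu,k)+\sum_{t\ne0}\chi_n^{\mu+te_{ik}}&\text{if row $i$ of $\mu$ is zero.}
\end{cases} \tag{3}$$

**Theorem B** ([TV, Corollary 5.1]). *For every rook matrix $\lambda$,*
$$\operatorname{Res}^{G_1}_{G_n}\chi_1^\lambda=
\begin{cases}
R_2(\lambda-\lambda_{1k}e_{1k},\,k)&\text{if }\lambda_{1k}\ne0,\\
\chi_n^\lambda&\text{if the first row of $\lambda$ is zero.}
\end{cases}$$

In [TV], $R_i(\mu,k)$ is written $\chi^\mu *_i\chi^{\{k\}}$. Their recursion has one further clause. It is used only at $i=1$, to erase $\lambda_{1k}$, and we have built it into the statement.

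### 1.3 Previous proofs

The only earlier proof of Theorem A that I know is the original one. It classifies the superclasses and the supercharacters of each $G_m$ by two normal forms, combs and paths. Using the general character formula of Diaconis and Thiem [DT] and two factorization lemmas, it computes the supercharacter values in both normal forms. It then compares the two sides of the rule case by case.

For Theorem B, the shortest route I know is Thiem's [Th]. It starts from the explicit supercharacter table of $U_n$, factors a supercharacter into one-arc characters, restricts each factor, and straightens the product by a tensor product rule [Th, Theorem 4.5 and Lemma 4.6]. Ly [Ly] follows this route to get closed formulas for the coefficients in the unlabelled theory. It does not treat the intermediate groups $G_m$. Marberg and Thiem [MT] give the companion rule for superinduction.

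For general algebra groups, a restricted supercharacter is a nonnegative integer combination of supercharacters [DI, Theorem 6.4]. Marberg [Ma, Theorem 5.1 and Proposition 5.1] proves a Clifford theorem for subgroups coming from ideals, with a more explicit form in codimension one. This accounts for the general shape of Theorem A: the summands have equal degree and equal multiplicity.

### 1.4 What is new

Theorems A and B are due to Thiem and Venkateswaran. The contribution here is the proof. It rests on the following single formula, which holds for every matrix $\lambda$, in normal form or not.

**Theorem 1.** *Let $2\le m\le n$ and $\lambda\in N^*$. For $i<m$ put $\rho_i=(\lambda_{i,m+1},\dots,\lambda_{in})$, and let*
$$V=\operatorname{span}(\rho_1,\dots,\rho_{m-1}),\qquad W=\operatorname{span}(\rho_2,\dots,\rho_{m-1}).$$
*Write $\lambda[v]$ for $\lambda$ with the vector $v$ added to row $m$. Then*
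$$\operatorname{Res}^{G_{m-1}}_{G_m}\chi^\lambda_{m-1}=\sum_{v\in V/W}\chi_m^{\lambda[v]},$$
*where $v$ runs over any set of coset representatives.*

We prove this from (1) and (2) in Section 2. Theorem A is then the computation of $V/W$ for a path (Section 3), and Theorem B follows by iteration (Section 4). The explicit character tables on which the proofs in [TV] and [Th] depend are never needed, and no result from the literature is used.

Section 5 is not needed for either rule. For completeness, it reproves that $\mathcal Z_m$ indexes the supercharacters of $G_m$.

The underlying viewpoint, that a supercharacter is afforded by a module whose basis is a one-sided orbit, is due to Yan and to Diaconis and Isaacs; see [GD] for a recent account. Lemma 2 is a character-level version of splitting that basis into orbits of a subgroup, as in Mackey's formula. Its proof uses the identity $xe_{1j}=0$ for $x\in N$. A similar vanishing of products is used in [MT] to compare superinduction with induction.

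## 2. Restriction is orbit splitting

Write $\mathbb E$ for the average over a finite set. For $\nu\in N^*$ define a function on $U_n$ by
$$f_\nu(1+x)=\mathop{\mathbb E}_{h\in G_n}\theta(-\nu(xh)).$$
The point of the next lemma is that $f_\nu$ does not depend on $m$.

**Lemma 2.** *For all $m$ and all $\lambda\in N^*$, we have $\displaystyle\chi_m^\lambda=\sum_{\nu\in G_m\lambda}f_\nu$ on $G_m$, where the orbit $G_m\lambda$ is taken in $N^*$.*

*Proof.* By (1), all elements of $G_m\lambda$ have the same first row. Restriction to $N_m$ forgets only entries of that row, so $|G_m\bar\lambda|=|G_m\lambda|$. An average over an orbit equals the corresponding average over the group, so (2) says
$$\chi_m^\lambda(1+x)=|G_m\lambda|\mathop{\mathbb E}_{g,h\in G_m}\theta(-\lambda(gxh))=\sum_{\nu\in G_m\lambda}\ \mathop{\mathbb E}_{h\in G_m}\theta(-\nu(xh)).$$
The first column of $x$ is zero, so $xh$ does not depend on the first row of $h$. We may therefore average over $h\in G_n$ instead. ∎

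*Proof of Theorem 1.* By Lemma 2, it suffices to show that
$$G_{m-1}\lambda=\bigsqcup_{v\in V/W}G_m\,\lambda[v]. \tag{4}$$
Since $g(1-te_{1m})=g-te_{1m}$ for $g\in G_m$, we have $G_{m-1}=\bigcup_{t\in\mathbb F}G_m(1-te_{1m})$. Hence, by (1),
$$G_{m-1}\lambda=\bigcup_{t\in\mathbb F}G_m\,\lambda[t\rho_1].$$
If $g\in G_m$, then $g_{1m}=0$, so $g^{-1}$ changes row $m$ of $\lambda[v]$ by $\sum_{1<i<m}g_{im}\rho_i\in W$. Conversely, by taking $g-1$ supported in column $m$, we can add any element of $W$ to row $m$ and change nothing else. Thus $G_m\lambda[v]=G_m\lambda[v']$ if and only if $v-v'\in W$. As $V=W+\mathbb F\rho_1$, this proves (4). ∎

## 3. Proof of Theorem A

If the path of $\lambda$ is empty, then $\rho_1=0$ and $\lambda\in\mathcal Z_m$, and Theorem 1 gives the result. Otherwise let the path have columns $k_1>\dots>k_r=k\ge m$. All its rows lie above row $m$.

**Step 1: computing $V/W$.** Let $\varepsilon_{m+1},\dots,\varepsilon_n$ be the unit row vectors, and put $\varepsilon_m=0$. We have $\rho_1=\lambda_{1k_1}\varepsilon_{k_1}$. For $2\le s\le r$, the vector $\rho_{i_s}\in W$ is a combination of $\varepsilon_{k_{s-1}}$ and $\varepsilon_{k_s}$ with both coefficients nonzero. Therefore
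$$V=W+\mathbb F\varepsilon_{k_1}=W+\mathbb F\varepsilon_{k_2}=\dots=W+\mathbb F\varepsilon_{k}. \tag{5}$$

If $k=m$, then $\varepsilon_k=0$. If $\lambda$ is even, the last row of the path has its only entry in column $k$, so $\varepsilon_k\in W$. In both cases $V=W$, and Theorem 1 says that the restriction is $\chi_m^\lambda$.

If $\lambda$ is odd and $k>m$, project onto the coordinates $k_1,\dots,k_r$. By (5), the image of $V$ has dimension $r$. The image of $W$ is spanned by the images of the $r-1$ vectors $\rho_{i_2},\dots,\rho_{i_r}$. So $V=W\oplus\mathbb F\varepsilon_k$, and the restriction is $\sum_{t\in\mathbb F}\chi_m^{\lambda+te_{mk}}$.

**Step 2: column operations.** Suppose $k=m$. For $s<r$, column $k_s$ has exactly two nonzero entries, in rows $i_s$ and $i_{s+1}$. Add suitable multiples of columns $k_{r-1},\dots,k_1$, in this order, to column $m$. This moves the top entry of column $m$ from row $i_r$ to row $i_{r-1}$, and so on up to row $1$, where (C) lets us erase it. Thus $\chi_m^\lambda=\chi_m^{\lambda^\downarrow}$.

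Suppose instead that $\lambda$ is odd, $k>m$, and $\lambda_{mj}\ne0$ with $j>k$. This entry is isolated, so adding a multiple of column $j$ to column $k$ turns $\lambda$ into $\lambda+te_{mk}$. By (C), all $q$ summands equal $\chi^\lambda_m$. This proves the three formulas.

**Step 3: the new matrices lie in $\mathcal Z_m$.** If $k>m$, then $\lambda\in\mathcal Z_m$. If $k=m$, the path of $\lambda^\downarrow$ consists of the first $2r-2$ entries of the old path, and the entry at $(i_{r+1},m)$, if there is one, becomes isolated.

In the third case of the theorem, for $t\ne0$, the path of $\lambda+te_{mk}$ is the old path followed by $(m,k)$. If row $m$ of $\lambda$ has an entry $(m,j)$, then $m<j<k$, and the path continues to $(m,j)$ and ends there. ∎

## 4. Proof of Theorem B

As in [TV], we iterate Theorem A. For $\lambda\in\mathcal Z_m$, let $\hat\lambda$ be the rook matrix obtained by erasing the first, third, fifth, … entries of the path. Its first row is zero, and if $\lambda$ is odd then its column $k(\lambda)$ is zero too. We claim that
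$$\operatorname{Res}^{G_m}_{G_n}\chi_m^\lambda=
\begin{cases}
\chi_n^{\hat\lambda}&\text{if $\lambda$ is even,}\\
R_{m+1}(\hat\lambda,k(\lambda))&\text{if $\lambda$ is odd.}
\end{cases} \tag{6}$$
The case $m=1$ is Theorem B. We use downward induction on $m$. For $m=n$ the path is empty and (6) is trivial.

Assume (6) for some $m\ge2$. Let $\lambda\in\mathcal Z_{m-1}$ and $k=k(\lambda)$. Apply Theorem A, reading off the new paths from Step 3.

In the first case, $\lambda^\downarrow$ is even and $\widehat{\lambda^\downarrow}=\hat\lambda$, so the restriction to $G_n$ is $\chi_n^{\hat\lambda}$. This is the required answer also when $\lambda$ is odd, because then $k=m$ and $R_m(\hat\lambda,m)=\chi_n^{\hat\lambda}$.

In the other two cases, $\lambda$ and $\hat\lambda$ have the same row $m$, and $\chi_m^\lambda$ restricts to $R_{m+1}(\hat\lambda,k)$. So the second case gives the first line of (3), with $i=m$ and $\mu=\hat\lambda$. In the third case, consider $\lambda'=\lambda+te_{mk}$ with $t\ne0$.

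* If $\lambda_{mj}\ne0$ with $j<k$, then $\lambda'$ is odd, $k(\lambda')=j$, and $\widehat{\lambda'}=\hat\lambda-\lambda_{mj}e_{mj}+te_{mk}$. Summing over $t$ gives the second line of (3).
* If row $m$ of $\lambda$ is zero, then $\lambda'$ is even and $\widehat{\lambda'}=\hat\lambda+te_{mk}$. Summing over $t$ gives the third line of (3).

Each time the total is $R_m(\hat\lambda,k)$, as required. ∎

**Remark.** Reflecting Theorem B in the antidiagonal gives the rule for the other standard embedding of $U_{n-1}$ [TV, Corollary 5.2]. The reflection reverses products, so it exchanges left and right orbits. It carries supercharacters to supercharacters because the left and right orbits of a functional $\mu$ have the same size $q^d$, where $d$ is the rank of the bilinear form $\mu(xy)$.

## 5. Complement: the indexing set

The following statement is [TV, Proposition 3.2(b)], together with the classical case of rook matrices. It shows that Theorem A covers every supercharacter, and that the $q$ summands in its third case are distinct.

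**Proposition 3.** *Every supercharacter of $G_m$ equals $\chi_m^\lambda$ for exactly one $\lambda\in\mathcal Z_m$.*

*Proof.* By (2), supercharacters of different two-sided orbits involve disjoint sets of additive characters of $N_m$. They are therefore linearly independent.

*Existence.* For $m=1$, go through the rows from the top. In each nonzero row, use the rightmost nonzero entry to clear the entries below it and to its left. The result is a rook matrix.

For $m>1$ and any $\lambda$, Theorem 1 shows that $\chi_m^\lambda$ occurs in the restriction of $\chi_{m-1}^\lambda$. By induction and Theorem A, that restriction is a sum of supercharacters indexed by elements of $\mathcal Z_m$. By linear independence, $\chi^\lambda_m$ is one of them.

*Uniqueness.* Among the positions above the diagonal, let $D$ consist of those in rows $2,\dots,m$, and let $D'$ consist of those in columns $m+1,\dots,n$. Their union is the set of positions of $N_m$. On each region, allow all downward row operations and leftward column operations, discarding entries outside the region. The row operations commute with the column operations, since they are the left and right actions on the dual of an ideal (of $N_n$ for $D$, and of $N$ for $D'$). The two actions of $G_m$ change $\lambda|_D$ and $\lambda|_{D'}$ only by such operations.

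On either region, equivalent rook matrices $\alpha$ and $\beta$ are equal. To see this, choose $\nu$ obtainable from $\alpha$ by row operations and from $\beta$ by column operations. Then $\alpha$ consists of the top nonzero entries of the columns of $\nu$, and $\beta$ consists of the rightmost nonzero entries of its rows. Moving weakly right thus injects the support of $\alpha$ into that of $\beta$, and moving weakly up injects the support of $\beta$ into that of $\alpha$. Both maps are therefore bijections. Any actual move increases the distance from the diagonal, so neither map moves anything. Hence $\alpha$ and $\beta$ have the same support, and both agree with $\nu$ there.

Now let $\lambda\in\mathcal Z_m$. On $D$, where the first path entry is absent, column operations let the second path entry clear the third, the fourth clear the fifth, and so on. On $D'$, row operations let the first entry clear the second, the third clear the fourth, and so on. This gives two rook matrices, which by the preceding paragraphs depend only on $\chi^\lambda_m$. Their nonzero entries, taken together, are exactly the nonzero entries of $\lambda$. So $\chi_m^\lambda$ determines $\lambda$. ∎
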